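\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Flexibility and inflexibility of pseudoconcave $CR$ submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed $2$-pseudoconcave $CR$ submanifold of a Stein manifold is inflexible, as conjectured by Brinkschulte and Hill. We answer another of their questions by exhibiting flexible $1$-pseudoconcave submanifolds of Euclidean space in every codimension. Moreover, every hypersurface in $\C^3$ whose Levi form is somewhere indefinite has nonembeddable deformations with arbitrarily small support, whereas the Lorentzian hyperquadric in $\C^{n+1}$ is inflexible for all $n\geq3$.
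\end{abstract}

\section{Introduction}

Brinkschulte and Hill \cite{BH1} call a $CR$ submanifold of a complex manifold $X$ \emph{inflexible} if its small compactly supported $CR$ deformations can again be embedded into $X$. They proved that $2$-pseudoconcave submanifolds of type $(n,d)$ in $\C^{n+d}$ are inflexible, first for quadrics \cite{BH1} and then in general \cite{BH3}. A projective counterpart was obtained with Nacinovich \cite{BHN2}.

These papers leave three questions open. It is conjectured in \cite{BH3} that $\C^{n+d}$ can be replaced by a Stein manifold. The same paper asks for a flexible $1$-pseudoconcave submanifold of a Euclidean space. The case of $1$-pseudoconcave quadrics, even in codimension one, is raised in \cite{BH2}. Nonembeddable Lorentzian structures are known \cite{JT,HN3,NP,BH2}; the difficulty is to give the perturbation compact support. Hill and Nacinovich \cite[Remark 4.4]{HN3} suggested that there might be an obstruction to making the support small.

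Our first result contains the conjecture. It allows nongeneric submanifolds and large deformations.

\begin{thm}\label{stein}
Let $M$ be a closed $2$-pseudoconcave $CR$ submanifold of type $(n,d)$ in a Stein manifold $X$. Let $(M_a)$ be a compactly supported $CR$ deformation, and let $I\ni0$ be any open interval on which $M_a$ remains $2$-pseudoconcave.
\begin{enumerate}
\item For each $CR$ function $f$ on $M$ and each $a\in I$, exactly one $CR$ function $f_a$ on $M_a$ equals $f$ outside a compact set. It depends smoothly on $a$.
\item The inclusion gives rise in this way to $CR$ maps $F_a:M_a\to X$, which are $CR$ embeddings for small $a$. Thus $M$ is inflexible.
\item If $\dim X=n+d$, then $F_a$ is a $CR$ immersion for every $a\in I$.
\end{enumerate}
\end{thm}

A manifold that is only $1$-pseudoconcave may still be inflexible. Write
$$Q_{p,q}=\{\im w=|z_1|^2+\dots+|z_p|^2-|z_{p+1}|^2-\dots-|z_{p+q}|^2\}\subset\C^{p+q+1}.$$

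\begin{thm}\label{quadric}
For $n\geq3$ the Lorentzian hyperquadric $Q_{n-1,1}$ is inflexible. The embeddings can be chosen to equal the inclusion outside a fixed compact set and to converge to it in $\mathcal C^\infty$ as $a\to0$.
\end{thm}

Nevertheless $1$-pseudoconcavity does not suffice in Theorem \ref{stein}, whatever the codimension.

\begin{thm}\label{examples}
For $1\leq d<n$ there is a closed, real algebraic, $1$-pseudoconcave $CR$ submanifold of type $(n,d)$ in $\C^{n+d}$ which is flexible.
\end{thm}

In real dimension five flexibility always occurs, and for a local reason.

\begin{thm}\label{five}
Let $M$ be a smooth real hypersurface in a complex $3$-manifold, with indefinite Levi form at $p$. Let $\Omega\subset M$ be any sufficiently small coordinate ball about $p$. Then there is a $CR$ deformation $(M_a)$ supported in $\ol\Omega$ such that, for $a\neq0$, $M_a$ is not locally $CR$ embeddable at any point of $\pa\Omega$.
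\end{thm}

Together these results determine what an indefinite nondegenerate Levi signature implies.

\begin{cor}
Consider the closed hypersurfaces in $\C^{p+q+1}$ of Levi signature $(p,q)$, where $p\geq q\geq1$. If $q\geq2$, all are inflexible. If $p=q=1$, all are flexible. If $p>q=1$, both behaviours occur. The hyperquadric $Q_{p,q}$ is flexible exactly when $p=q=1$.
\end{cor}

We do not obtain a criterion that decides each individual hypersurface with $p>q=1$.

The proof in \cite{BH3} perturbs a global $L^2$ vanishing theorem. We prove instead a Hartogs theorem for abstract $CR$ manifolds that are embedded only near infinity; for embedded manifolds see \cite{L}. Our passage from finite dimensionality to extension is in the spirit of \cite{BHN1}. Theorem \ref{quadric} rests on a one-sided complex extension of $M_a$. Such extensions were studied by Catlin \cite{C}; ours is obtained by filling in a family of spheres. Theorem \ref{five} is proved by using the quadratic interaction of high frequency waves to overcome the obstructions of the linearized problem. This idea goes back to Nash, and Czimek and Rodnianski \cite{CR} used it for gluing in general relativity.

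\section{Definitions}

An abstract $CR$ manifold of type $(n,d)$ is a smooth manifold $M$ of dimension $2n+d$ with an involutive subbundle $T^{0,1}M\subset\C TM$ of rank $n$ that meets its conjugate $T^{1,0}M$ only in $0$. We put $HM=\re T^{0,1}M$. The manifold is \emph{$q$-pseudoconcave} if the Levi form $Z\mapsto i\xi([Z,\ol Z])$ on $T^{1,0}M$ has at least $q$ eigenvalues of each sign, for every real covector $\xi\neq0$ annihilating $HM$.

A \emph{compactly supported $CR$ deformation} is a family of $CR$ structures $M_a$ on $M$, jointly smooth in the point and in the real parameter $a$, such that $M_0=M$ and $M_a=M$ outside a fixed compact set $K$. We prove inflexibility and flexibility in their strong forms. That is, for every deformation, $M_a$ embeds into $X$ for all small $a$; respectively, for some deformation, $M_a$ embeds for no small $a\neq0$.

We shall use the following known results.
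\begin{itemize}
\item[(A)] $CR$ functions on a generic $1$-pseudoconcave submanifold extend holomorphically to a neighborhood, uniquely as germs \cite{BP}. In particular they have the unique continuation property.
\item[(B)] On an embedded $2$-pseudoconcave manifold, smooth $\opa$-closed $(0,1)$-forms are locally $\opa$-exact \cite{AH,N}.
\item[(C)] On an abstract $2$-pseudoconcave manifold, functions and $(0,1)$-forms supported in a fixed compact set satisfy $\|u\|_\epsilon\leq C(\|\opa u\|+\|\opa^*u\|+\|u\|)$ for some Sobolev exponent $\epsilon>0$. Consequently an $L^2$ form of degree $(0,1)$ is smooth wherever it is closed and coclosed \cite{HN1,KN}.
\item[(D)] Let $\psi$ be a smooth real function on a complex manifold whose complex Hessian has two positive eigenvalues at $x$. Then $\mathcal O(V)\to\mathcal O(V\cap\{\psi>\psi(x)\})$ is bijective for a fundamental system of neighborhoods $V$ of $x$ \cite{AG}.
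\end{itemize}

\section{Proofs of inflexibility}

In both proofs we continue the coordinate functions from the complement of $K$ to $CR$ functions on $M_a$. A scalar estimate then shows that they are close to the original ones. The operator in that estimate comes from \cite{HN2}.

\begin{lem}\label{P}
On a $1$-pseudoconcave manifold $N$ there is a real hypoelliptic operator, locally of the form $P=\sum Z_j\ol Z_j+\ol W$, where $(Z_j)$ is a frame and $W$ a section of $T^{1,0}N$. It can be chosen to depend smoothly on parameters.

If $N$ has no compact component, then compactly supported $CR$ functions vanish. Moreover, for a smooth family of such structures and a compact set $L\subset N$, the Sobolev estimates
\begin{equation}\label{est}
\|u\|_s\leq C_s\|P_au\|_s\qquad(\operatorname{supp}u\subset L)
\end{equation}
hold locally uniformly in $a$.
\end{lem}

\begin{proof}
The Levi forms make up a vector bundle that contains no nonzero semidefinite form. By separation of convex sets and a partition of unity, some Hermitian metric makes them all trace free. For an orthonormal frame we then have $\sum[Z_j,\ol Z_j]=W-\ol W$ with $W$ of type $(1,0)$, so $\sum Z_j\ol Z_j+\ol W$ is real. Patch these operators with a partition of unity.

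The sections of $HN$ and their brackets span $TN$. Hence $P$ is hypoelliptic, with subelliptic estimates that are locally uniform in parameters \cite{Ho}, and it obeys the strong maximum principle \cite{Bo}. So it has no compactly supported null solution, and Rellich's lemma gives \eqref{est}.
\end{proof}

If $g$ is $CR$ and $\Theta$ is a smooth function on $\C$, then $Pg=P\ol g=0$, and therefore
\begin{equation}\label{chain}
P\,\Theta(g)=\Theta_{z\ol z}(g)\sum|Z_jg|^2 .
\end{equation}

\begin{lem}\label{sweep}
Let $\mathcal S$ be a sheaf of sets on a complex manifold $Y$, locally isomorphic to $\mathcal O$. Let $\psi$ and $\chi\geq0$ be smooth real functions with $\operatorname{supp}\chi\cap\{\psi\leq0\leq\psi+T\chi\}$ compact. Assume that for $0\leq t\leq T$ the function $\psi+t\chi$ has, near each of its zeros, the same sign as a function whose complex Hessian has two positive eigenvalues. Put $Y_t=\{\psi+t\chi>0\}$. Then every section of $\mathcal S$ over $Y_0$ extends to $Y_T$.
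\end{lem}

\begin{proof}
By Zorn's lemma there is a maximal extension to some $Y_t$. By (D), at each point of $\{\psi+t\chi\geq0\}$ exactly one germ agrees with it on $Y_t$. These germs form a section over a closed set, and hence over a neighborhood of that set. If $t<T$, compactness shows that this neighborhood contains $Y_{t'}$ for some $t'>t$, contrary to maximality.
\end{proof}

\subsection{Submanifolds of Stein manifolds}

\begin{prop}\label{hartogs}
Let $N$ be an abstract $2$-pseudoconcave manifold without compact components. Suppose that some proper smooth map $F:N\to\C^m$ is a $CR$ embedding outside a compact set. Then every $CR$ function defined outside a compact set agrees near infinity with a unique $CR$ function on $N$.
\end{prop}

\begin{proof}
Uniqueness is contained in Lemma \ref{P}. Put $\varphi=|F|^2$ and choose $c_0$ so that $F$ is a $CR$ embedding on $U=\{\varphi>c_0\}$. By \eqref{chain}, $P\varphi>0$ on $U$, so $\varphi$ has no local maximum there. Thus all components of $\{\varphi>c\}$, $c\geq c_0$, are unbounded, and (A) gives:
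\begin{equation}\label{uc}
\text{a $CR$ function on $\{\varphi>c\}$ that vanishes near infinity is zero.}
\end{equation}

\emph{Step 1. If $g$ is a smooth closed $(0,1)$-form supported in $\{\varphi\leq c'\}$, $c'>c_0$, there is a unique smooth $w$ on $U$ with $\opa w=g$ and $w=0$ on $\{\varphi>c'\}$.}

Locally $F(U)$ is the graph of a $CR$ map over a generic submanifold of $\C^{n+d}$. The graphs of the holomorphic extensions given by (A) patch to a complex submanifold $Y$ of an open subset of $\C^m$, in which $U$ is closed and generic. The function $\varphi=|z|^2$ is strictly plurisubharmonic on $Y$.

Take $Y$ to be a thin tube about $U$, and let $\rho$ be the squared distance to $U$. Locally $\rho=\sum_1^d r_j^2$, where the $r_j$ are defining functions. For any smooth function $\chi$ of one variable, the complex Hessian of $\chi(\rho)$ on $\bigcap\ker\pa r_j$ is $2\chi'(\rho)\sum r_j\,\pa\opa r_j$. If $Y$ is thin enough, $2$-pseudoconcavity makes this form nonnegative on some $2$-plane. So the Hessian of $\varphi+t\chi(\rho)$ has two positive eigenvalues for all $t$ and $\chi$.

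By (B), $g$ has primitives $w_i$ on the sets of a locally finite cover of $U$. We take $w_0=0$ on $\{\varphi>c'\}$, and the other sets inside $\{\varphi<c'+\frac12\}$. After shrinking the cover and $Y$, the differences $w_i-w_j$ extend to a holomorphic cocycle $h_{ij}$ on a cover $(V_i)$ of $Y$ with $V_0\supset\{\varphi\geq c'+1\}$. Let $\mathcal S$ be the sheaf of holomorphic solutions $(h_i)$ of $h_i-h_j=h_{ij}$. It has the section $h_i=h_{i0}$ over $V_0$.

Given $c_1\in(c_0,c')$, apply Lemma \ref{sweep} with $\psi=\varphi-c'-1$, with $T=c'+1-c_1$, and with a cutoff $\chi(\rho)$ that equals $1$ on $U$ and is supported close enough to $U$. Then $w=w_i-h_i$ solves the problem on $\{\varphi>c_1\}$. By \eqref{uc} these solutions are unique, and so they patch as $c_1\to c_0$. The closed graph theorem shows that $g\mapsto w$ is continuous in $\mathcal C^\infty$.

\emph{Step 2. The group $H^{0,1}_c(N)$ is finite dimensional.}

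Fix $c>c_0$, and let $\mathcal Z$ be the Hilbert space of closed $L^2$ forms of degree $(0,1)$ supported in $\{\varphi\leq c\}$. Let $\kappa$ vanish near $N\setminus U$ and equal $1$ on $\{\varphi\geq c\}$. For $g$ as in Step 1, the form $Sg=g-\opa(\kappa w)$ is a smooth element of $\mathcal Z$ in the same class.

Let $D=\{\varphi<c+1\}$. By (C), Rellich's lemma and Lemma \ref{P}, we have $\|u\|\leq C\|\opa u\|$ on $\mathcal C_c^\infty(D)$. For $g\in\mathcal Z$, let $u$ minimize $\|g-\opa u\|$ in the completion of $\mathcal C^\infty_c(D)$ for the norm $\|\opa u\|$. Then $h=g-\opa u$ is closed and coclosed in $D$, hence smooth there. It follows that $u$ is smooth on $D\cap\{\varphi>c\}$. Choose $\zeta\in\mathcal C_c^\infty(D)$ equal to $1$ near $\{\varphi\leq c\}$. The form
$$Tg=g-\opa(\zeta u)=\zeta h-u\,\opa\zeta$$
is smooth, and $T:\mathcal Z\to\mathcal C^\infty$ is continuous by the closed graph theorem.

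Thus $ST$ is compact on $\mathcal Z$, and the range of $1-ST$ has finite codimension. Each element of this range is $\opa v$ for some compactly supported $v\in L^2$, and $v$ is smooth whenever $\opa v$ is. This proves the claim.

\emph{Step 3. Extension.}

Let $f$ be $CR$ on $\{\varphi>c'\}$. For a generic linear function $\ell$ of $F$, both $\ell$ and $f+\ell$ are nonconstant on every component of this set. So we may assume that $f$ has this property.

The obstruction to extending a function from near infinity is a linear map into $H_c^{0,1}(N)$: cut the function off and apply $\opa$. By Step 2 there is a polynomial $p$ of degree $k\geq1$ such that $p(f)$ and $fp(f)$ agree near infinity with global $CR$ functions $g$ and $g_1$. The expression $g^kp(g_1/g)-g^{k+1}$ is a polynomial in $g,g_1$. It is a compactly supported $CR$ function, so it vanishes. Hence $|g_1|\leq C|g|$ on compact sets.

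Put $h=g_1/g$ where $g\neq0$, and $h=0$ elsewhere. This is the locally bounded pointwise limit of $h_\eps=g_1\ol g/(|g|^2+\eps^2)$. By \eqref{chain},
$$|\opa h_\eps|\leq CA_\eps B_\eps,\qquad A_\eps=\frac{\eps|g|}{|g|^2+\eps^2},\qquad B_\eps^2=P\log(|g|^2+\eps^2).$$
On a compact set $L$, integration by parts against a cutoff gives $\int_LB_\eps^2\leq C|\log\eps|$. Also $\int_0^\infty A_\eps^2\,d\eps/\eps\leq\frac12$ pointwise, which forces $\liminf_{\eps\to0}|\log\eps|\int_LA_\eps^2=0$. So $\opa h_\eps\to0$ in $L^1(L)$ along a sequence. Therefore $\opa h=0$, and $h$ is smooth. Near infinity $h=f$ on the dense set where $p(f)\neq0$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein}]
Embed $X$ as a closed submanifold of $\C^m$. As above, $|z|^2$ has no local maximum on $M$, so $M$ has no compact component. Proposition \ref{hartogs}, applied to $M_a$, gives $f_a$. By \eqref{uc}, $u_a=f_a-f$ is supported in a compact set $L$ independent of $a$. It satisfies $P_au_a=-P_af$. Applying \eqref{est} to differences and then to difference quotients in $a$ shows that $u_a$ is smooth in $a$.

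Let $F_a$ be obtained from the coordinates of $\C^m$. If an entire function $h$ vanishes on $X$, then $h\circ F_a$ is a compactly supported $CR$ function, hence zero. So $F_a(M)\subset X$. For small $a$, the map $F_a$ is $\mathcal C^1$ close to the inclusion and equal to it off $L$. It is therefore a $CR$ embedding.

Now let $\dim X=n+d$. Fix metrics on $X$ and $M$, and let $J_a\geq0$ be the pointwise norm of $F_a^*$ on $(n+d,0)$-forms. Then $F_a$ is a $CR$ immersion exactly when $J_a>0$ everywhere. The set $I'$ of such $a$ is open and contains $0$.

Locally write $F_a^*(d\zeta_1\wedge\dots\wedge d\zeta_{n+d})=j_a\omega_a$, where $\zeta$ are coordinates on $X$ and $\omega_a$ is a smooth frame of $\Lambda^{n+d}(T^{0,1}M_a)^\perp$. Integrability gives $d\omega_a=\beta_a\wedge\omega_a$, with $\beta_a$ smooth in $a$. Since $j_a\omega_a$ is closed, $\ol Z\log j_a=-\beta_a(\ol Z)$ for $a\in I'$ and $\ol Z\in T^{0,1}M_a$. Hence $P_a\log|j_a|=\re P_a\log j_a$ is determined by $\beta_a$.

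It follows that $P_a\log J_a$ stays bounded in $\mathcal C^\infty$ as $a\in I'$ tends to a point of $I$. By \eqref{est}, so does $\log(J_a/J_0)$, which is supported in $L$. Thus $I'$ is closed in $I$, and $I'=I$.
\end{proof}

\subsection{The Lorentzian hyperquadric}

Let $n\geq3$. Near $0$, the quadric $Q=Q_{n-1,1}$ is projectively equivalent to a neighborhood of a point with $t=0$ in
$$M^*=\{(z,t)\in\C^n\times\C:\ |z|^2=1+|t|^2\}.$$
We identify $M^*$ with $S\times\C$, where $S=S^{2n-1}$, by means of $x=z/|z|$. We first show that the spheres $t=\mathrm{const}$ survive a deformation. Let $\Delta$ be the unit disc.

\begin{prop}\label{spheres}
Let $(M_a^*)$ be a $CR$ deformation of $M^*$. For small $a$ there is $u\in\mathcal C^\infty(S\times\ol\Delta)$, tending to $0$ with $a$, such that each graph $t=t_0+u(x,t_0)$ is a $CR$ submanifold of type $(n-1,1)$ of $M_a^*$.
\end{prop}

\begin{proof}
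We write $|\cdot|_k$ for $\mathcal C^k$ norms on $S\times\ol\Delta$. All constants are uniform in small $a$.

\emph{The equation.} For small $u$ and fixed $t_0$, use $x$ and $h=t-t_0-u$ as coordinates. The vectors of $T^{0,1}M_a^*$ that annihilate $\ol h$ form an involutive bundle $E$ of rank $n-1$, which we identify with $T^{0,1}S$ by a fixed projection. A local frame of $E$ has the form $Y_j=\ol L_j+\phi_j\pa_h$, where $\ol L_j$ differentiates only in $x$. The $\phi_j$ at $h=0$ define a $(0,1)$-form $\Phi=\Phi(u)$ on $S$. We have to solve $\Phi(u)=0$.

Write $[Y_i,Y_j]=\sum c_{ij}^kY_k$ and $A_j=\pa_h\phi_j$. At $h=0$ put
$$(D_0v)_j=(\ol L_j-A_j)v,\qquad (D_1\omega)_{ij}=(\ol L_i-A_i)\omega_j-(\ol L_j-A_j)\omega_i-\sum c_{ij}^k\omega_k .$$
The $\pa_h$-component of the bracket relation says that $D_1\Phi=0$. The $h$-derivative of this component, together with the $x$-components, shows that $D_1D_0$ is a first order operator whose coefficients are linear combinations of $\Phi$ and its first derivatives.

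Choose $\ol Z\in T^{0,1}M_a^*$ with $\ol Z\,\ol h=1$ and with $m=\ol Zh$ small. When $u$ is replaced by $u+v$, the new bundle is spanned to first order by $Y_j+(\ol L_j\ol v)\ol Z$. Apply these fields to $h-v$ at $h=v$. We find that $\phi_j$ changes to first order by
$$A_jv+(\pa_{\ol h}\phi_j)\ol v-\ol L_jv+m\ol L_j\ol v .$$
The bracket $[Y_j,\ol Z]$ lies in $E$. Applying it to $h$ gives $\pa_{\ol h}\phi_j=\ol L_jm-mA_j+O(|\Phi|_1)$ at $h=0$. Renormalizing the frame contributes $O(|\Phi|_0|v|_1)$. Hence
\begin{equation}\label{lin}
|\Phi(u+v)-\Phi(u)+D_0(v-m\ol v)|_0\leq C(|v|_1^2+|\Phi|_1|v|_1).
\end{equation}

\emph{The linear problem.} Let $\Box=D_0D_0^*+D_1^*D_1$. For $a=0$ and $u=0$ this is the Kohn Laplacian of $S$ on $(0,1)$-forms. Since $n\geq3$, it satisfies the subelliptic $\frac12$-estimate and has no kernel \cite{FK}. The proof of that estimate uses only the Levi form, and not integrability. So the estimate holds uniformly for small $a$ and $|u|_l$, where $l$ is a large fixed integer. By Rellich's lemma the kernel remains zero.

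Thus $\Box$ has an inverse $G$, which gains one derivative on $S$. After increasing $l$ we have
$$|G\omega|_k\leq C_k(|\omega|_{k+l}+|u|_{k+l}|\omega|_l).$$
This is the usual tame form of the higher estimates of \cite{KN}, obtained by bounding the commutators with the interpolation inequalities for products (compare \cite{Ha}). Derivatives in $t_0$ are handled by induction on their number. Each one that falls on $\Box$ costs two $x$-derivatives, of which $G$ restores one, so the total order does not increase.

Put $w=D_0^*G\Phi$ and define $v$ by $v-m\ol v=w$. The remainder $e=\Phi-D_0w=D_1^*D_1G\Phi$ satisfies
$$D_0^*e=(D_1D_0)^*D_1G\Phi,\qquad D_1e=-D_1D_0w .$$
Both expressions are quadratic in $\Phi$, and hence so is $e=G\Box e$. Increase $l$ once more and use \eqref{lin}. As long as $|u|_{l+1}$ and $|v'|_1$ are small, we obtain
\begin{equation}\label{tame}
\begin{gathered}
|v|_k\leq C_k(|\Phi|_{k+l}+|u|_{k+l}|\Phi|_l),\qquad|\Phi|_k\leq C_k(1+|u|_{k+1}),\\
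|\Phi(u+v')|_0\leq C(|\Phi|_l^2+|v'|_1^2+|v-v'|_1).
\end{gathered}
\end{equation}

\emph{The iteration.} We use the Nash--Moser scheme, as in \cite{W}. Let $S_\theta$ be the standard smoothing operators. Put $\theta_{i+1}=\theta_i^{3/2}$, $u_0=0$ and $u_{i+1}=u_i+S_{\theta_i}v_i$, where $v_i$ is the function $v$ belonging to $u_i$. By \eqref{tame},
$$1+|u_{i+1}|_k\leq C_k\theta_i^{l+1}(1+|u_i|_k)\qquad(k>l).$$
So $|u_i|_k$, $|\Phi(u_i)|_k$ and $|v_i|_k$ are at most $C_k\theta_i^b$, where $b=2l+3$ does not depend on $k$.

Suppose that $|\Phi(u_i)|_0\leq\theta_i^{-10b}$. Interpolation gives $|\Phi(u_i)|_k\leq C_k\theta_i^{-9b}$, and then $|v_i|_k\leq C_k\theta_i^{-8b}$, for all $k$. In particular $|v_i-S_{\theta_i}v_i|_1\leq C\theta_i^{-16b}$. Therefore
$$|\Phi(u_{i+1})|_0\leq C\theta_i^{-16b}\leq\theta_{i+1}^{-10b},$$
and $|u_{i+1}|_{l+1}$ stays small, provided $\theta_0$ is large. The induction starts when $a$ is small. The $u_i$ converge to a solution with $|u|_k\leq C_k\theta_0^{-8b}$, and we may let $\theta_0\to\infty$ as $a\to0$.
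\end{proof}

\begin{prop}\label{fill}
For small $a$, a neighborhood of $\{|t|\leq\frac12\}$ in $M_a^*$ is the boundary of a manifold with an integrable almost complex structure that is smooth up to the boundary and induces the given $CR$ structure. Every $CR$ function on an open part of this boundary extends holomorphically to a one-sided neighborhood, smoothly up to the boundary.
\end{prop}

\begin{proof}
The graphs of Proposition \ref{spheres} foliate such a neighborhood. From now on $t$ denotes the parameter of the leaf. On each leaf the Kohn Laplacian in degree $(0,1)$ has an inverse $G$, as in the last proof. The functions $z_j=x_j-\opa^*G\opa x_j$ are $CR$ on the leaves, smooth in $t$, and close to $x_j$. So $(z,t)$ maps the leaves onto the boundaries of a smooth family of strictly convex domains $D_t\subset\C^n$.

Choose $\ol Z\in T^{0,1}M_a^*$ with $\ol Z\,\ol t=1$. The functions $v_0=\ol Zt$ and $v_j=\ol Zz_j$ do not depend on this choice, and $|v_0|<1$. If $\ol L$ is a $(0,1)$-field tangent to the leaves, then so is $[\ol L,\ol Z]$, because it annihilates $\ol t$. Hence $v_0,\dots,v_n$ are $CR$ on each leaf. They extend holomorphically to $D_t$, smoothly in all variables, and $|v_0|<1$ persists. The commuting fields
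$$\pa_{\ol z_1},\ \dots,\ \pa_{\ol z_n},\qquad V=\pa_{\ol t}+v_0\pa_t+\sum v_j\pa_{z_j}$$
define the required structure on $\bigcup\ol D_t\times\{t\}$.

By Lewy's theorem with parameters, a local $CR$ function $f$ extends to the convex side, holomorphically in $z$ and smoothly in $(z,t)$. Then $Vf$ is holomorphic in $z$ and vanishes on the boundary, so $Vf=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}]
On $Q$ put $\varphi=\re(z_1+z_2\ol z_n)$. At $0$, the Levi forms of $Q\cap\{\varphi=0\}$ restrict on the $(z_2,z_n)$-plane to
$$\lambda(|z_2|^2-|z_n|^2)+\lambda'\re z_2\ol z_n .$$
These forms are indefinite for $(\lambda,\lambda')\neq0$. So near $0$ the level sets of $\varphi$ are generic and $1$-pseudoconcave.

Take a small box $B$ about $0$, in real coordinates of which the first is $\varphi$. Take $\chi\in\mathcal C_c^\infty(B)$ with $0\leq\chi\leq1$ and $\chi(0)=1$. Fix $\eta>0$ so small that, for $0\leq s\leq2\eta$, the function $\varphi+s\chi$ has positive derivative in the first coordinate and $1$-pseudoconcave level sets in $\ol B$. These properties persist for all nearby $CR$ structures. The sets
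$$B_0=\{\varphi>\eta\}\ \subset\ B_1=\{\varphi+2\eta\chi>\eta\}$$
are connected, and $0\in B_1\setminus\ol B_0$. After a dilation of $Q$, the given deformation $Q_a$ is supported in a small closed ball $K\subset B_1\setminus\ol B_0$. We may then also regard it as a deformation of $M^*$.

Fix a small $a$, and let $f$ be a coordinate function of $\C^{n+1}$. Proposition \ref{fill} provides a collar $\ol B\times[0,\delta)$, with coordinates $(x,r)$, and a bounded holomorphic extension of $f$ to $B_0\times(0,\delta)$. By the Newlander--Nirenberg theorem, $Y=B\times(0,\delta)$ is a complex manifold. We take $\delta$ so small that the $CR$ structures of all slices $r=\mathrm{const}$ are close to that of $Q$.

Given $\eps\in(0,\delta)$, choose $\vartheta\in\mathcal C_c^\infty(0,\delta)$ with $0\leq\vartheta\leq1$ and $\vartheta(\eps)=1$. For $0\leq s\leq2\eta$, the zero set of $\Psi=\varphi-\eta+s\chi(x)\vartheta(r)$ is a smooth hypersurface that meets each slice in a $1$-pseudoconcave manifold. Its Levi form is therefore indefinite, and locally the Hessian of $e^{A\Psi}-1$ has two positive eigenvalues for large $A$.

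By Lemma \ref{sweep}, $f$ extends to the connected set $\{\varphi+2\eta\chi\vartheta>\eta\}$, which contains $B_1\times\{\eps\}$. The same holds for $1/(f-\lambda)$ whenever $|\lambda|>\sup|f|$. Hence the extension is bounded by $\sup|f|$.

We thus have uniformly bounded $CR$ functions on the slices $B_1\times\{\eps\}$. By the interior estimates for the operators of Lemma \ref{P}, a subsequence converges as $\eps\to0$. The limit is a $CR$ function $f_a$ on $B_1\subset Q_a$ that equals $f$ on $B_0$. By (A) it equals $f$ on the connected set $B_1\setminus K$, so we may extend it by $f$ to all of $Q_a$. Finally, \eqref{est} shows that $f_a-f\to0$ in $\mathcal C^\infty$. The extended coordinates therefore embed $Q_a$ for small $a$.
\end{proof}

\section{Examples of flexible $CR$ submanifolds}

\subsection{Algebraic examples}

For $(n,d)=(2,1)$ the manifold below is Hill and Nacinovich's counterexample to the Hartogs phenomenon; see \cite{HP}. Twisting a $CR$ structure by a closed $(0,1)$-form is a device of Hill \cite{Hi}. Rosay \cite{R} used flat peak functions to produce nonembeddable structures.

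\begin{proof}[Proof of Theorem \ref{examples}]
Choose integers $m_j\geq2$ with $m_1+\dots+m_d=n+d-1$, and let
$$M=\{(z^1,\dots,z^d,t)\in\C^{m_1}\times\dots\times\C^{m_d}\times\C:\ |z^j|^2=1+|t|^2\text{ for all }j\}.$$
A complex tangent vector is determined by its $t$-component $\zeta_0$ and by its components $\zeta_j\in\C^{m_j}$ orthogonal to $z^j$. The Levi form in the direction $\xi\in\R^d\setminus\{0\}$ is
$$\sum\xi_j|\zeta_j|^2-\Big(\sum\xi_j\Big)\frac{|\zeta_0|^2}{1+|t|^2}.$$
The numbers $\xi_1,\dots,\xi_d,-\sum\xi_j$ have sum zero, so both signs occur. Thus $M$ is $1$-pseudoconcave.

Denote the coordinates other than $t$ by $z_1,z_2,\dots$, the first two belonging to $z^1$. The function $s=1+|t|^2-z_2$ has $\re s\geq0$ on $M$. The function $\Gamma(s)=\exp(-s^{-1/2})$ is smooth on the closed right half plane and flat at $0$. Let $\chi\in\mathcal C_c^\infty(\C)$ equal $1$ near $0$. Define $T^{0,1}M_a$ as the common kernel of the forms
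$$\omega=dz_1+a\chi(t)\Gamma'(s)\,d\ol t,\qquad dz_k\ \ (k\geq2),\qquad dt .$$
Since $d\omega$ lies in the ideal generated by $dt$ and $dz_2$, this is a compactly supported $CR$ deformation for small $a$.

Let $p\in M$ be a point with $t=0$ and $z_2=1$. Near $p$ the function
$$v=tz_1+a\Gamma(s)$$
is $CR$ on $M_a$, because $dv\equiv t\omega$ modulo $dt$ and $dz_2$. Suppose that $M_a$ is locally embeddable at $p$. We may take the embedding to be generic. By (A), $t$ and $v$ extend holomorphically. Since $dt\neq0$ on $H_pM_a$, the manifold $\Sigma=M\cap\{t=0\}$ is generic in the smooth complex hypersurface $\{t=0\}$. The restriction $v|_\Sigma=a\Gamma(1-z_2)$ is flat at $p$, so the holomorphic function $v|_{t=0}$ vanishes near $p$. This forces $a=0$.
\end{proof}

\subsection{Hypersurfaces of dimension five}

To prove Theorem \ref{five} we fill $\Omega$ with small waves that almost solve the integrability condition and become finer and weaker towards $\pa\Omega$. Their interaction with waves of opposite frequency makes the linearized condition surjective. This yields an exact solution, and it also excludes $CR$ coordinates at the boundary.

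\paragraph{The integrability condition.}
Put $\eps_1=-1$ and $\eps_2=1$. Near $p$ choose a contact form $\theta$ and a frame $L_1,L_2$ of $T^{1,0}M$ with $\theta([L_j,\ol L_k])=-2i\eps_j\delta_{jk}$. For a small function $\mu$ with values in the symmetric $2\times2$ matrices, put $\ol L_j^\mu=\ol L_j+\sum_k\eps_k\mu_{jk}L_k$. The symmetry of $\mu$ says that $\theta([\ol L_1^\mu,\ol L_2^\mu])=0$. Hence
\begin{equation}\label{Phi}
[\ol L_1^\mu,\ol L_2^\mu]\equiv\sum\eps_k\Phi_k(\mu)L_k\pmod{\ol L_1^\mu,\ol L_2^\mu},
\end{equation}
and the $\ol L_j^\mu$ define a $CR$ structure exactly when $\Phi(\mu)=0$. We have
$$\Phi(\mu)=D\mu+\tfrac12B(\mu,\mu)+\Pi(\mu).$$
Here $(D\mu)_k=\ol L_1\mu_{2k}-\ol L_2\mu_{1k}$ up to linear terms of order zero. The term $\Pi$ is a polynomial in $\mu$ with smooth coefficients and only quadratic and cubic terms. The symmetric bilinear operator $B$ is given by
\begin{equation}\label{B}
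\tfrac12B(\mu,\mu)_k=\sum_l\eps_l(\mu_{1l}L_l\mu_{2k}-\mu_{2l}L_l\mu_{1k}).
\end{equation}

\paragraph{The model.}
Let $\HH=\{\im w=\sum\eps_j|z_j|^2\}$ be the Heisenberg group, with $u=\re w$ and the frame $Z_j=\pa_{z_j}+i\eps_j\ol z_j\pa_u$. Its homogeneous dimension is $6$. We write $D_0,B_0$ for the operators $D,B$ of $\HH$, and we list matrices as $(\mu_{11},\mu_{12},\mu_{22})$. Put $s=|z|^2-iu$ and $\gamma(s)=\exp(-\sqrt{1+s})$. Define
$$\nu^0=(f,0,0),\qquad\nu^1=(0,0,g_1),\qquad\nu^2=(0,0,g_2),$$
$$f=(1+z_1)\gamma(s),\qquad g_1=z_2\gamma'(\ol s),\qquad g_2=\gamma(\ol s).$$
Since $\ol Z_2s=Z_1s=0$, we have $D_0\nu^j=0$. For $j=1,2$ put
$$q_j=B_0(\nu^0,\nu^j)=(-g_jZ_2f,\,-fZ_1g_j).$$
We have $Z_1f=\gamma(s)$ and $Z_2f=2(1+z_1)\ol z_2\gamma'(s)$. Integration by parts and rotational symmetry give
\begin{equation}\label{basis}
\int q_1=\Big(-2\int|z_2\gamma'(s)|^2,\ 0\Big),\qquad\int q_2=\Big(0,\ \int|\gamma(s)|^2\Big).
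\end{equation}
These two vectors form a basis of $\C^2$.

By Darboux's theorem there are contact charts $\Theta_y$ from a neighborhood of $0$ in $\HH$ to $M$, smooth in $y$, that send $0$ to $y$ and $Z_j(0)$ to $L_j(y)$. We obtain them all from one chart, using translations and automorphisms of $\HH$. Put $\Theta_{y,r}(z,u)=\Theta_y(rz,r^2u)$. In these rescaled charts
$$rL_j\to Z_j,\qquad rD\to D_0,\qquad rB\to B_0\qquad(r\to0),$$
in $\mathcal C^\infty_{\rm loc}$ and uniformly in $y$. Distances are Carnot--Carath\'eodory distances, and $W^m$ is the space of functions with $m$ horizontal derivatives in $L^2$. Locally, $W^{12}$ is an algebra of continuous functions.

\begin{lem}\label{waves}
For $y$ near $p$, small $r$ and $j=0,1,2$ there are smooth symmetric $\nu^j_{y,r}$, supported within distance $\sqrt r$ of $y$, such that $\nu^j_{y,r}\circ\Theta_{y,r}\to\nu^j$ in $\mathcal C^\infty_{\rm loc}$ as $r\to0$, and
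$$|X\nu^j_{y,r}|\leq C_Xe^{-c\dist(\cdot,y)/r},\qquad|X(rD\nu^j_{y,r})|\leq C_Xe^{-c/\sqrt r}$$
for every product $X$ of the fields $rL_k$, $r\ol L_k$. All this is uniform in $y$.
\end{lem}

\begin{proof}
Identify $T'=\C TM/T^{0,1}M$ with $T^{1,0}\C^3|_M$. The componentwise operator $\opa$ on $T'$ is then $\opa W(\ol L)=[\ol L,W]$. A matrix $\mu$ defines the $T'$-valued $(0,1)$-form $\ol L_j\mapsto\sum\eps_k\mu_{jk}L_k$. This form is closed exactly when $\mu$ is symmetric and $D\mu=0$.

Let $\eta$ be any closed $T'$-valued $(0,1)$-form. Since the Levi form is nondegenerate, the equation $\theta(\eta-\opa W)=0$ determines a section $W$ of $T^{1,0}M$ pointwise and linearly from $\theta(\eta)$. Then $\eta-\opa W$ corresponds to a solution of $D\mu=0$.

Choose holomorphic coordinates centered at $y$, smooth in $y$, in which $L_j(y)=\pa_{z_j}$ and $M$ is given by $\im w=\sum\eps_j|z_j|^2+O(|(z,\re w)|^3)$. Put
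$$s_k=i\eps_kw+2|z_k|^2+w^2,\qquad V_k=\pa_{z_k}+2i\eps_k\ol z_k\pa_w .$$
On $M$ near $y$ we have $\re s_k\geq0$ and $|s_k|\geq c\dist(\cdot,y)^2$. The function $\theta(V_k)$ vanishes to second order at $y$. In the chart $\Theta_{y,r}$, the functions $z/r$, $s_1/r^2$ and $s_2/r^2$ tend to $z$, $s$ and $\ol s$.

For $j=0$ take $k=1$ and $h=(1+z_1/r)\gamma(s_1/r^2)$. For $j=1,2$ take $k=2$, with $h=(z_2/r)\gamma'(s_2/r^2)$ and $h=\gamma(s_2/r^2)$ respectively. The form $\eta=\eps_kh\,d\ol z_k\otimes V_k$ is closed, because $\ol z_k$ is the only antiholomorphic variable in it.

The resulting solution of $D\mu=0$ has the form $\mu=hA+\sum(\ol L_ih)A_i$, with smooth matrices $A,A_i$ independent of $r$. The matrix $A(y)$ has the single nonzero entry $A_{kk}(y)=1$, and the $A_i$ vanish to second order at $y$. The convergence and the decay follow, since $\gamma$ and its derivatives are $O(e^{-|s|^{1/2}/2})$ for $\re s\geq0$. Finally, cut $\mu$ off at distance comparable to $\sqrt r$.
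\end{proof}

\begin{lem}\label{model}
For $E\in W^{12}(\HH,\C^2)$ supported in the ball of radius $9R$, define $c_1(E),c_2(E)$ by $\int E=\sum c_j(E)\int q_j$. For large $R'$ there is a bounded linear operator $E\mapsto G_\flat E\in W^{13}$, with values supported in the ball of radius $2R'$, such that
$$D_0G_\flat E+\sum c_j(E)q_j-E$$
has $W^{12}$ norm at most $C_R(R')^{-7}\|E\|_{W^{12}}$ on every unit ball.
\end{lem}

\begin{proof}
A kernel is of type $m$ if it is smooth off $0$ and homogeneous of degree $m-6$. We use three facts from \cite{F}. The sub-Laplacian $\ol Z_1Z_1+\ol Z_2Z_2$ has a fundamental solution of type $2$. Positive types add under convolution as long as the sum is less than $6$. Convolution with a kernel of type $1$ maps $W^m_{\rm comp}$ to $W^{m+1}_{\rm loc}$.

Thus $\ol Z_1T_1+\ol Z_2T_2=1$ for certain convolution operators $T_j$ of type $1$. Since $\ol Z_1$ and $\ol Z_2$ commute,
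$$1=\ol Z_1^2\,T_1^2+\ol Z_2\,(T_2+\ol Z_1T_2T_1).$$
Moreover $D_0(0,\ol Z_1v,\ol Z_2v)=(\ol Z_1^2v,0)$ and $D_0(-v,0,0)=(\ol Z_2v,0)$. The second component is treated symmetrically. So $D_0$ has a right inverse $\mathcal K$ that is a convolution operator of type $1$.

The function $E_0=E-\sum c_j(E)q_j$ decays rapidly and has integral zero. Hence the horizontal derivatives of order $m$ of $\mathcal KE_0$ are $O(|x|^{-6-m})$ at infinity. Put $G_\flat E=\chi\,\mathcal KE_0$, where $\chi$ is a fixed cutoff dilated by $R'$. The error consists of $(\chi-1)E_0$ and of horizontal derivatives of $\chi$ multiplied by $\mathcal KE_0$. Both satisfy the stated bound.
\end{proof}

\paragraph{The approximate solution.}
Write $\Omega=\{\delta>0\}$, where $\delta<1$ is a smooth defining function. For a large parameter $\tau$ define a scale and an amplitude on $\Omega$ by
$$r=\delta^4/\tau,\qquad\alpha=\exp(-\log^2\tau-\log^2\delta).$$
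Below, $o(1)$ refers to $\tau\to\infty$ and is uniform on $\Omega$. For all $m$ and all $c>0$,
\begin{equation}\label{scales}
\alpha=o(r^m),\qquad e^{-c/\sqrt r}=o(\alpha^m).
\end{equation}
Both $r$ and $\alpha$ change only by a factor $1+o(1)$ over distances $O(\sqrt r)$, or when $\tau$ changes by $O(1)$.

Let $d_\Omega$ be the complete distance on $\Omega$ defined by the frame $\delta^4L_j$. Over distances $O(\sqrt r)$, $\tau d_\Omega$ is asymptotic to $\dist/r$. Fix a large $R$. Starting from $\Lambda_0=\emptyset$, let $\Lambda_k$ be a maximal $5R/k$-separated subset of $\{d_\Omega(\cdot,\Lambda_{k-1})\geq R/k\}$. Then $\Lambda_{k-1}\cup\Lambda_k$ is $R/k$-separated, and the balls of radius $7R/k$ about the points of $\Lambda_k$ cover $\Omega$.

For $y\in\Lambda_k$, let $r_y,\alpha_y$ be the values of $r,\alpha$ at $y$ for $\tau=k$, and put $\nu_y^j=\nu^j_{y,r_y}$. Choose a partition of unity $(\chi_y)_{y\in\Lambda_k}$ subordinate to the balls of radius $8R/k$, with uniformly bounded derivatives in the charts $\Theta_{y,r_y}$. By comparison of volumes, a ball of radius $mr$ with $1\leq m\leq Cr^{-1/2}$ contains $O(m^6)$ points of $\Lambda_k$ when $|\tau-k|\leq1$. The constant does not depend on $R$. This bound controls all the sums below.

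Let $\beta\in\mathcal C_c^\infty(-1,1)$ equal $1$ on $[-\frac23,\frac23]$, and put
$$\nu=\sum_k\beta(\tau-k)\sum_{y\in\Lambda_k}\alpha_y\nu_y^0 .$$
For each $\tau$, at most two consecutive values of $k$ contribute.

\begin{prop}\label{exact}
Let $R$ be sufficiently large. For large $\tau$ there is a solution $\mu$ of $\Phi(\mu)=0$ on $\Omega$, smooth in $(\tau,x)$, with the following properties. At the center of each chart $\Theta_{x,r(x)}$, all derivatives of $\mu$, including those in $\tau$, are $O(\alpha(x))$. The difference $\mu-\nu$ and its first horizontal derivatives are $o(\alpha(x))$ there.
\end{prop}

\begin{proof}
Let $|\cdot|_{m,x}$ be the $W^m$ norm on the unit ball of the chart $\Theta_{x,r(x)}$. Let $\mathcal B$ be the Banach space of maps $E:\Omega\to\C^2$ with
$$\|E\|=\sup_x\alpha(x)^{-2}|E|_{12,x}<\infty .$$
For $y\in\Lambda_k$, read $E_y=\chi_yE$ in the chart $\Theta_{y,r_y}$. Then $|c_j(E_y)|\leq CR^6\alpha_y^2\|E\|$, with $C$ independent of $R$. Choose $\tilde\beta\geq0$ in $\mathcal C_c^\infty(-\frac23,\frac23)$ with $\sum_k\tilde\beta(\tau-k)=1$, and put
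$$GE=\sum_k\tilde\beta(\tau-k)\sum_{y\in\Lambda_k}\Big(G_\flat E_y+\alpha_y^{-1}\sum_{j=1}^2c_j(E_y)\nu_y^j\Big),\qquad\mathcal F(E)=r\,\Phi(\nu+GE).$$
We have $|\nu|_{13,x}\leq C\alpha$ and $|GE|_{13,x}\leq C_{R,R'}\alpha\|E\|$. The part of $GE$ coming from $G_\flat$ is $O(\alpha^2\|E\|)$. By Lemma \ref{waves} and \eqref{scales}, the sums containing $rD\nu_y^j$ are $o(\alpha^2)$ for bounded $E$. So $\mathcal F$ is a cubic polynomial map $\mathcal B\to\mathcal B$, whose coefficients are bounded uniformly in $\tau$.

\emph{The constant term.} The entries $\nu_{12}$ and $\nu_{22}$ are $o(\alpha)$ in $|\cdot|_{13,x}$, by Lemma \ref{waves}. Every term of \eqref{B} contains one of them. Also $r\Pi(\nu)=O(r\alpha^2)$. Hence $\|\mathcal F(0)\|=o(1)$.

\emph{The linear term.} Three kinds of terms contribute to $\mathcal F'(0)E-E$.

The first are
$$rDG_\flat E_y+\sum_jc_j(E_y)\,rB(\nu_y^0,\nu_y^j)-E_y .$$
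On the ball of radius $3R'$ in the chart at $y$, this differs from the error in Lemma \ref{model} by $o(\alpha_y^2)\|E\|$. Outside that ball it decays exponentially. A unit ball meets $O((R')^6)$ such balls. So the sum has norm at most $(C_R/R'+o(1))\|E\|$.

The second are the cross terms $c_j(E_y)\alpha_{y'}\alpha_y^{-1}\,rB(\nu^0_{y'},\nu_y^j)$ with $y'\neq y$, multiplied by values of $\beta$ and $\tilde\beta$. By separation and Lemma \ref{waves}, their sum has norm at most $CR^6e^{-cR}\|E\|$.

The remaining terms contain $rD\nu_y^j$, $rB(\nu,G_\flat E_y)$ or $r\Pi'(\nu)GE$. Their sum has norm $o(1)\|E\|$.

Choosing first $R$, then $R'$ and then $\tau$ large, we obtain $\|\mathcal F'(0)-1\|\leq\frac12$. So $E\mapsto E-\mathcal F(E)$ is a contraction of a ball in $\mathcal B$ whose radius does not depend on $\tau$. Its fixed point satisfies $\|E\|=o(1)$. We put $\mu=\nu+GE$.

\emph{Regularity.} We use the parameter trick of \cite{A}. Fix $(\tau_0,x)$, and freeze $\tau=\tau_0$ in the norm and in the factor $r$ of $\mathcal F$. Then $\mathcal F$ depends on $\tau$ only through $\beta$ and $\tilde\beta$. In the chart $\Theta_{x,r(x)}$ take a fixed smooth family of compactly supported contact diffeomorphisms $\psi_h$, $h\in\R^5$, such that $\psi_0=\mathrm{id}$ and $h\mapsto\psi_h(0)$ is a local diffeomorphism.

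The map $\mathcal F$ is built from products, smooth coefficients (among them the $rD\nu_y^j$), horizontal derivatives, integrals against smooth functions, and truncated convolutions of type $1$. The last are Heisenberg pseudodifferential operators of order $-1$. This class is invariant under contact diffeomorphisms, with smooth dependence on parameters \cite{BG}, and only boundedly many of these operators are affected by $\psi_h$. Consequently $\psi_h^*\circ\mathcal F\circ(\psi_h^*)^{-1}$ is smooth in $(\tau,h,E)$, with bounds independent of $(\tau_0,x)$.

The unique small zero of this map is $E\circ\psi_h$. By the implicit function theorem, it is a smooth $\mathcal B$-valued function of $(\tau,h)$ near $(\tau_0,0)$, with uniformly bounded derivatives. Evaluating at the center of the chart shows that $E$ is smooth and that all its derivatives are $O(\alpha^2)$. The bounds for $\mu$ follow.
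\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Put $\tau=a^{-2}$, and extend $\mu$ by zero to $M\setminus\Omega$ and to $a=0$. An ordinary derivative in $(a,x)$ costs only a power of $1/r$. So by \eqref{scales} the extension is smooth, and it defines a $CR$ deformation $M_a$ supported in $\ol\Omega$.

Fix a small $a\neq0$. Suppose that $M_a$ has $CR$ functions $\zeta_1,\zeta_2,\zeta_3$ with independent differentials near a point $x_0\in\pa\Omega$. Since $L_1\notin T^{0,1}M_a$, we may assume that $L_1\zeta_1(x_0)\neq0$. For a symmetric $\lambda$ supported near $x_0$, define a $(0,1)$-form $\omega$ on $M_a$ by $\omega(\ol L_j^\mu)=\sum_k\eps_k\lambda_{jk}L_k\zeta_1$. Differentiate \eqref{Phi} in the direction $\lambda$ and apply the result to $\zeta_1$. This gives
$$\opa_{M_a}\omega\,(\ol L_1^\mu,\ol L_2^\mu)=\sum_k\eps_k(\Phi'(\mu)\lambda)_k\,L_k\zeta_1 .$$
By Stokes' theorem, $\int d\zeta_1\wedge d\zeta_2\wedge d\zeta_3\wedge\opa_{M_a}\omega=0$. So there is a smooth $\C^2$-valued function $\sigma$, with $\sigma(x_0)\neq0$, such that
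\begin{equation}\label{orth}
\int\sigma\cdot\Phi'(\mu)\lambda\;dV=0
\end{equation}
for all such $\lambda$. Here $dV$ is $\theta\wedge(d\theta)^2$, normalized to match the measure on $\HH$.

Choose $k$ with $|\tau-k|\leq\frac12$. For $y\in\Lambda_k$ and $j=1,2$ put
$$e_y^j=\alpha_y^{-1}r_y^{-5}\,\Phi'(\mu)\nu_y^j .$$
By Lemma \ref{waves} and Proposition \ref{exact}, these functions are bounded in $L^1$. The main term of $\Phi'(\mu)\nu_y^j$ is $\alpha_yB(\nu_y^0,\nu_y^j)$, and the other terms are estimated as in the last proof. Hence, uniformly in $y$,
$$\int e_y^j\,dV=\int q_j+O(e^{-cR})+o(1).$$
In view of \eqref{basis}, if $R$ and $\tau$ are large, these two vectors stay in a compact set of bases of $\C^2$.

Now let $y\in\Lambda_k$ tend to $x_0$. The supports of the $e_y^j$ shrink to $x_0$, so \eqref{orth} gives $\sigma(x_0)\cdot\int e_y^j\,dV\to0$ for $j=1,2$. Thus $\sigma(x_0)=0$, a contradiction.
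\end{proof}

\end{document}
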